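\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Finite Thin Disks with Finite Collisionless Haloes as Sources of Static Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, axially symmetric and asymptotically flat solutions of the Einstein equations are constructed in which a thin disk of finite radius lies inside a self-gravitating halo of finite size, with vacuum outside. The disk consists of two counter-rotating streams of dust. The halo is a collisionless gas or a barotropic perfect fluid, so it has none of the tension required by the known conformastatic haloes. The profile of the disk, the two radii and the two masses are prescribed. The mass ratio is arbitrary, and the disk may have any compactness below the value at which its streams would reach the speed of light. The only smallness assumption is that the mass be small compared with the radius of the halo. The solutions come from a fixed point theorem and are not in closed form. They include haloes around all the Morgan-Morgan disks, and systems with arbitrarily large central redshift.
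\end{abstract}

\maketitle

\section{Introduction}

Thin disks are the simplest relativistic sources that resemble a galaxy. The finite static disks of Morgan and Morgan \cite{MM} are made of two counter-rotating streams of dust. Infinite disks of this kind were studied in \cite{BLK}, and hot collisionless disks were computed numerically in \cite{SST}. All of these lie in vacuum. Most of the mass of a real galaxy belongs to its halo, and in general relativity the two fields cannot simply be added.

Exact disk-halo systems have been obtained in two ways. Vogt and Letelier \cite{VL} cut and reflect fluid spheres. Their halo is a perfect fluid and may be bounded, but their disk is infinite and its profile is dictated by the sphere. Gonz\'alez and Pimentel \cite{GP} use a conformastatic metric and obtain two families of dust disks with haloes, one of them with finite disks, which have finite mass and obey the energy conditions. Related models appear in \cite{GGQ,GR}. As we recall below, the halo of \cite{GP} must fill all space and must be under tension, so it cannot be a gas of particles. Flat galaxies with collisionless haloes are known to exist in Newtonian theory \cite{FRS}. In general relativity, the existence theorems for bounded nonspherical gases and fluids perturb a spherical Newtonian state \cite{Heilig,AKR1,AKR2,Makino} or add a small amount of matter to a Kerr black hole \cite{Jabiri}. The review \cite{AA} lists existence far from spherical symmetry as an open problem, and notes that haloes around disk-like solutions had not been investigated for the Einstein-Vlasov system.

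In this paper we prove that a finite dust disk of prescribed profile can be placed inside a finite halo of collisionless gas or perfect fluid. The disk need not be weakly gravitating, and neither component need be light compared with the other. To our knowledge this is the first existence proof for such systems in general relativity. We apply a fixed point theorem to an iteration in which the mass of the halo and a point of its surface are held fixed. Normalizations of this type come from numerical work \cite{Hachisu}, and their analytic study was proposed in \cite{AA}. The main task is to find estimates that hold uniformly in the size of the disk.

Section \ref{s:halo} gives the field equations and the matter models, and Section \ref{s:disk} the junction conditions. Section \ref{s:mass} treats the masses, the circular orbits and the admissible profiles. In Section \ref{s:main} we state the theorem and solve a truncated problem, and in Section \ref{s:cut} we remove the truncation and verify all the Einstein equations. Section \ref{s:MM} contains the examples, and Section \ref{s:end} discusses the scope of the result.

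\section{\label{s:halo}Axially Symmetric Field Equations for the Halo}

We use $G=c=1$ and the static metric \cite{Bardeen}
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\left[W^2d\varphi^2+e^{2\zeta}(dr^2+dz^2)\right],\qquad W=rB, \label{metric}
\end{equation}
where $\nu,B,\zeta$ depend on $r$ and $z$ and are even in $z$. We write $x=(r\cos\varphi,r\sin\varphi,z)$, and $\nabla$ is the flat gradient.

The metric of \cite{GP} is the case $B=1$, $\zeta=0$. Its principal pressures, computed there, are $(1,1,-1)\,e^{2\nu}|\nabla\nu|^2/8\pi$. Wherever the field is nonzero, this metric therefore has matter under tension. Both a vacuum exterior and a gaseous halo require the more general form (\ref{metric}).

Let the halo have energy density $\rho$ and isotropic pressure $p$. Put
\[
A=Be^{2\zeta-2\nu},\quad \Delta_2=\partial_r^2+\partial_z^2,\quad \Delta_4=\Delta_2+\tfrac2r\partial_r,\quad \partial=\partial_r-i\partial_z .
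\]
Off the disk, the Einstein equations are equivalent to \cite{Bardeen,BGSM,AKR1}
\begin{align}
\nabla\cdot(B\nabla\nu)&=4\pi A(\rho+3p),\label{E1}\\
\Delta_4B&=16\pi Ap,\label{E2}\\
\Delta_2\zeta&=8\pi Ap/B-|\nabla\nu|^2,\label{E3}\\
Q:=\partial^2W-2\,\partial\zeta\,\partial W+2W(\partial\nu)^2&=0.\label{E4}
\end{align}
These are the components $R^t_t$, $R^t_t+R^\varphi_\varphi$ and $G^\varphi_\varphi$, and the trace-free part of the $(r,z)$ block. Regularity of the axis requires $\zeta=\ln B$ at $r=0$.

The halo is described by
\begin{equation}
\rho=\lambda F(w),\qquad p=\lambda P(w),\qquad w=\ln E_0-\nu, \label{matter}
\end{equation}
with positive constants $\lambda,E_0$, under the following hypothesis.

\medskip\noindent
(H) $F(w)=w_+^nF_0(w)$, where $1<n<3$ and $F_0\in C^1[0,\infty)$ is positive with $F_0(0)=1$. The function $P$ solves $P'=F+P$ with $P(0)=0$, and $P\le F$.
\medskip

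The relation $P'=F+P$ is the equilibrium condition $\nabla p=-(\rho+p)\nabla\nu$. The relativistic polytropic fluid of index $n$ satisfies (H), with $P=(e^w-1)_+^{n+1}/(n+1)$ and $F=(e^w-1)_+^n+nP$.

So does a collisionless gas of unit mass particles with distribution function
\[
f=\lambda\,\Phi(1-E/E_0),\qquad \Phi(y)=y_+^l\,\Phi_0(y),\qquad 0\le l<3/2,
\]
where $\Phi_0\in C^1[0,1]$ is positive. Here $E=e^\nu\Gamma$ is the conserved energy and $\Gamma$ is the Lorentz factor. As a function of $E$ alone, $f$ solves the Vlasov equation, in the weak sense across the disk. Its moments are
\[
F=4\pi\int_1^\infty\Phi(1-e^{-w}\Gamma)\,\Gamma^2(\Gamma^2-1)^{1/2}d\Gamma,\qquad
P=\frac{4\pi}{3}\int_1^\infty\Phi(1-e^{-w}\Gamma)\,(\Gamma^2-1)^{3/2}d\Gamma .
\]
Clearly $3P\le F$, and the substitution $\Gamma=e^wy$ gives $P'=F+P$. The substitution $\Gamma=1+(e^w-1)y$ gives the required form of $F$ with $n=l+3/2$, once a constant is absorbed in $\lambda$.

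We shall use $h=F+3P$ and $h_\eps(y)=\eps^{-n}h(\eps y)$. As long as $\eps y$ is bounded above,
\begin{equation}
0\le h_\eps(y)\le Cy_+^n,\qquad |h_\eps'(y)|\le Cy_+^{n-1},\label{hb}
\end{equation}
and $h_\eps(y)\to y_+^n$ locally uniformly as $\eps\to0$.

Equation (\ref{E4}) is tied to the others by the Bianchi identity, as in \cite{AKR1}. With $\Pi=8\pi Ap/B$, equations (\ref{E2}) and (\ref{E3}) read $\Delta_2W=2W\Pi$ and $\Delta_2\zeta=\Pi-|\nabla\nu|^2$. Using these and then (\ref{E1}), we find
\begin{align}
\bar\partial Q&=2W(\partial\Pi-2\Pi\,\partial\zeta)+4\,\partial\nu\,(W\Delta_2\nu+\nabla W\cdot\nabla\nu)\nonumber\\
&=16\pi rA\,[\partial p+(\rho+p)\partial\nu]=0. \label{holo}
\end{align}

\section{\label{s:disk}The Surface Energy-Momentum Tensor}

The junction conditions \cite{Israel} on the plane $z=0$ give the surface energy density and pressures
\[
4\pi e^{\zeta-\nu}(\sigma,\;p_r,\;p_\varphi)=(2\nu_z-\zeta_z-B_z/B,\;\;B_z/B,\;\;\zeta_z),
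\]
with the derivatives taken at $z=0^+$. For a given function $\Sigma_D(r)\ge0$ we impose there
\begin{equation}
B\nu_z=2\pi\Sigma_D,\qquad B_z=0,\qquad \zeta_z=2u\nu_z,\qquad u:=W\nu_r/W_r. \label{junction}
\end{equation}
It follows that
\begin{equation}
\sigma=\frac{e^{\nu-\zeta}}{B}\,\Sigma_D(1-u),\qquad p_\varphi=\frac{e^{\nu-\zeta}}{B}\,\Sigma_D\,u,\qquad p_r=0. \label{sigma}
\end{equation}

\section{\label{s:mass}Komar Masses and Circular Orbits}

The Komar masses of the disk and of the halo are
\begin{equation}
M_D=\int\Sigma_D\,d^2x,\qquad M_H=\int A(\rho+3p)\,d^3x. \label{komar}
\end{equation}
A circular geodesic of the plane $z=0$ has speed $v_c$, as measured by static observers, given by
\begin{equation}
v_c^2=\frac{\nu_r}{\partial_r\ln(We^{-\nu})}=\frac{u}{1-u}. \label{vc}
\end{equation}
Thus $p_\varphi=\sigma v_c^2$. If $0\le u<1/2$, then (\ref{sigma}) is the stress tensor of two equal streams of dust that follow timelike circular geodesics in opposite senses. The weak, strong and dominant energy conditions then hold in the disk, and by (H) they hold in the halo.

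Write $\G S(x)=\int S(y)|x-y|^{-1}d^3y$. We take $\Sigma_D=M_D\Sigma_d$ with $\Sigma_d(r)=d^{-2}\Sigma(r/d)$, and put
\[
U=\G(\Sigma\,\delta(z)),\qquad V_d(x)=d^{-1}U(x/d),\qquad \omega(x)=(d+|x|)^{-1}.
\]
The profile is subject to the following hypothesis, for some $0<\alpha<1$.

\medskip\noindent
(D) $\Sigma\in C^\alpha(\mathbb R^2)$ is axially symmetric and is $C^{1,\alpha}$ near the origin. It is positive for $r<1$, vanishes for $r\ge1$ and has unit integral. For some $c>0$, $-U_r(r,0)\ge cr$ on $[0,1]$.
\medskip

The last condition says that the disk attracts its own particles towards the center. Define
\begin{equation}
J(r)=-rU_r(r,0),\qquad a_*=\Big(2\max_{0\le r\le1}J\Big)^{-1}.
\end{equation}
Without a halo one has $B=1$, $\nu=-M_DV_d$ and $u=(M_D/d)J(r/d)$. So $a_*$ is exactly the value of $M_D/d$ at which the bare disk reaches the speed of light.

We use the standard fact that the potential of a compactly supported $C^\alpha$ density on a plane is $C^{1,\alpha}$ up to the plane from each side, with norm controlled by that of the density.

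\begin{lemma}\label{l:U}
We have $\omega\le V_d\le C\omega$ and $|\nabla V_d|\le C\omega^2$. The function $V_d$ decreases strictly with each $|x_i|$. For every $\eta>0$ there is $c_\eta>0$, independent of $d$, such that
\begin{equation}
-x\cdot\nabla V_d\ge c_\eta|x|\,\omega^2\qquad\text{for }|x|\ge\eta d. \label{radial}
\end{equation}
Finally, $J(r)\le1/(2a_*)$ for all $r$.
\end{lemma}

\emph{Proof.} By scaling we may take $d=1$. The first bounds follow from the fact just quoted and from $|x-y|\le1+|x|$ for $y$ in the disk. Clearly $U_z<0$ for $z>0$. The function $-\partial_1U$ is continuous, is harmonic off the disk, and vanishes on $x_1=0$ and at infinity. By (D) it is positive on the half disk $x_1>0$, so the maximum principle makes it positive wherever $x_1>0$. Hence the continuous function $-x\cdot\nabla U$ is positive for $x\ne0$. It is asymptotic to $1/|x|$, which gives (\ref{radial}). It is also harmonic off the disk, so its maximum is attained on the disk. $\square$

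\medskip
Taking $\eta=1/2$ in (\ref{radial}) gives $c_0>0$ such that, in the plane $z=0$,
\begin{equation}
V_d(\tfrac12,0)-V_d(1,0)\ge c_0\qquad\text{for }0\le d\le1, \label{c0}
\end{equation}
where $V_0=1/|x|$.

\section{\label{s:main}Relativistic Disks with a Finite Halo}

\begin{theorem}
Assume {\rm (H)} and {\rm (D)}, and fix any $a_0\in(0,a_*)$ and any $\beta_0>0$. There are constants $\eps_0>0$ and $L$ with the following property. For all positive $M_D,M_H,d,R$ satisfying
\[
d<R,\qquad M_D\le a_0\,d,\qquad M_H\le\beta_0M_D,\qquad M_D\le\eps_0R,
\]
there exist $\lambda>0$, $E_0\in(0,1)$ and a solution of {\rm (\ref{E1})--(\ref{matter})} and {\rm (\ref{junction})} such that:
\begin{enumerate}
\item The disk has radius $d$ and Komar density $M_Dd^{-2}\Sigma(r/d)$. For every $r>0$ one has $0<v_c<1$, so the disk consists of two streams of dust.
\item The halo has Komar mass $M_H$. It occupies a star-shaped domain inside $|x|<LR$ which meets the plane $z=0$ exactly in $r<R$. Outside it there is vacuum.
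\item The metric is Lipschitz everywhere and is $C^2$ off the disk, including on the axis. It is asymptotically flat with ADM mass $M_D+M_H$.
\end{enumerate}
\end{theorem}

The proof occupies this section and the next. Choose the unit of length so that $R=1$, and set
\[
\eps=M_D,\qquad a=\eps/d,\qquad \beta=M_H/M_D,\qquad \gamma=1-n/3\in(0,2/3),\qquad \nu=-\eps V.
\]
Since $\eps\omega\le a_0$, we have $\eps\omega^{1-\gamma}\le C\eps^\gamma$.

The unknowns are $q=A(\rho+3p)/\eps$ and $s=Ap/\eps$. As in the Newtonian theory of rotating stars \cite{AB}, we first confine the matter to a ball $\mathcal B_L=\{|x|<L\}$. For $K\ge1$ and $L\ge32$, let $\mathcal C$ be the set of axially symmetric measurable pairs $(q,s)$, even in $z$ and vanishing outside $\mathcal B_L$, with
\begin{equation}
0\le s\le q\le K(1+\omega)^n,\qquad \int q\,d^3x\le\beta_0 .
\end{equation}

From now on $C$ denotes constants that depend only on $\Sigma,F,a_0,\beta_0$, while $C_*$ may also depend on $K$ and $L$. Neither depends on $\eps,d,\beta$ or $(q,s)$. We shall choose $K$ first, then $L$, and $\eps_0$ last, so every term $C_*\eps^\gamma$ may be assumed small.

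\medskip
\emph{Step 1: the potential of $q$.} In $\mathbb R^N$, for $0\le k<N$, the mean of $\omega^k$ over any ball centered at $x$ is at most $C\omega(x)^k$. Indeed, if the radius $t$ is at most $1/(2\omega(x))$, then $\omega\le2\omega(x)$ on the ball. Otherwise the ball lies in $|y|<3t$, and the mean is at most $Ct^{-k}$. Summing over dyadic shells gives
\begin{equation}
\int_{|x-y|<t}\frac{\omega(y)^k}{|x-y|^{i}}\,d^Ny\le Ct^{N-i}\omega(x)^k,\qquad 0\le i<N. \label{dyadic}
\end{equation}
Following Hedberg \cite{Hedberg}, split $\G q$ at the distance $t=K^{-1/3}(1+\omega(x))^{-n/3}$. Use (\ref{dyadic}) inside and the mass bound outside. This yields
\begin{equation}
\G q\le CK^{1/3}(1+\omega)^{1-\gamma},\qquad |\nabla\G q|\le CK^{2/3}(1+\omega)^{2-2\gamma}. \label{hedberg}
\end{equation}
Since $q$ vanishes outside $\mathcal B_L$ and $\eps\omega^{1-\gamma}\le C\eps^\gamma$, we also have
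\begin{equation}
\eps q\le C_*\eps^\gamma\omega^{2-\gamma},\qquad \eps\,\G q\le C_*\eps^\gamma,\qquad \eps|\nabla\G q|\le C_*\eps^\gamma\min(\omega^{1-\gamma},\omega^2). \label{small}
\end{equation}

\emph{Step 2: the function $B$.} The operator $\Delta_4$ is the Laplacian of $\mathbb R^4$ acting on functions of $r=|(X_1,X_2,X_3)|$ and $z=X_4$. We solve $\Delta_4B=16\pi\eps s$ by
\[
B(X)=1-\frac4\pi\int_{\mathbb R^4}\frac{\eps s(Y)}{|X-Y|^2}\,d^4Y .
\]
Then
\begin{equation}
0\le1-B\le C_*\eps^\gamma(1+|x|)^{-2},\qquad |\nabla B|\le C_*\eps^\gamma\min(\omega^{1-\gamma},\omega^3). \label{B}
\end{equation}
For $|x|\ge2L$ this is immediate. For $|x|<2L$, insert the first bound of (\ref{small}). The integral of $|X-Y|^{-2}|Y|^{\gamma-2}$ over $|Y|<L$ is bounded. For the gradient, use (\ref{dyadic}) where $|X-Y|<2/\omega(X)$, and $|Y|\ge|X-Y|/2$ elsewhere. Both parts give $C\omega^{1-\gamma}$.

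In particular $|\nabla B|\le C_*\eps^\gamma\omega$, and so $W/W_r=r[1+O(\eps^\gamma)]$.

\medskip
\emph{Step 3: the function $V$.} The equation $-\nabla\cdot(B\nabla V)=4\pi(\Sigma_d\delta(z)+q)$ is solved by any solution of
\begin{equation}
V=\G\Big(\frac{\Sigma_d\delta(z)+q}{B}\Big)+\frac1{4\pi}\,\G(\nabla\ln B\cdot\nabla V). \label{Veq}
\end{equation}
We work in the Banach space of axially symmetric functions, even in $z$ and $C^1$ on $z\ge0$, with norm
\[
\|V\|=\sup\,(\omega^{-1}|V|+\omega^{-2}|\nabla V|).
\]
Splitting the integral at the distance $1/(2\omega(x))$ shows that
\begin{equation}
\|\G S\|\le C\Big(\sup\omega^{-3}|S|+\int|S|\,d^3x\Big). \label{GS}
\end{equation}
By (\ref{B}), both $\sup\omega^{-1}|\nabla B|$ and $\int\omega^2|\nabla B|\,d^3x$ are at most $C_*\eps^\gamma$. The last term of (\ref{Veq}) is therefore a linear operator of norm at most $C_*\eps^\gamma$, and (\ref{Veq}) has a unique solution.

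Since $q\le C_*\omega^3$, the bound (\ref{GS}) gives $\|\G q\|\le C_*$ and $\|\G((B^{-1}-1)q)\|\le C_*\eps^\gamma$. In the variable $x/d$, the density $(B^{-1}-1)\Sigma$ has $C^\alpha$ norm at most $C_*\eps^\gamma$, because $d|\nabla B|\le C_*\eps^\gamma$. Hence $\|\G((B^{-1}-1)\Sigma_d\delta)\|\le C_*\eps^\gamma$. Altogether,
\begin{equation}
\|V-V_d-\G q\|\le C_*\eps^\gamma. \label{V}
\end{equation}
Together with Lemma \ref{l:U}, (\ref{hedberg}) and (\ref{small}), this gives
\begin{gather}
\tfrac12\omega\le V\le CK^{1/3}(1+\omega),\qquad \eps V\le C, \label{Vb}\\
|\nabla\nu|\le C\eps\omega^2+C_*\eps^\gamma\min(\omega^{1-\gamma},\omega^2), \label{dnu}\\
|u-aJ(r/d)|\le C_*\eps^\gamma\quad\text{on }z=0. \label{u}
\end{gather}

\emph{Step 4: the function $\zeta$.} In the half plane $r>0$ we solve
\begin{equation}
\Delta_2\zeta=\frac{8\pi\eps s}{B}-|\nabla\nu|^2+\frac{8\pi\eps u\Sigma_d}{B}\,\delta(z),\qquad \zeta|_{r=0}=\ln B, \label{zeq}
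\end{equation}
by means of the Dirichlet Green function and the Poisson integral. The last source term produces the condition on $\zeta_z$ in (\ref{junction}).

Let $\theta\in[-\pi/2,\pi/2]$ be the angle measured from the $r$ axis. The functions $b_\pm=|x|^{\pm\gamma}\cos(\frac34|\theta|+\frac\pi{16})$ are positive and satisfy
\[
-\Delta_2b_\pm=(\tfrac9{16}-\gamma^2)|x|^{-2}b_\pm+\tfrac32\sin(\tfrac\pi{16})\,r^{\pm\gamma-1}\delta(z).
\]
Put $\chi(t)=\min(t^\gamma,t^{-\gamma})$. Comparison with $b_\pm$ shows that, for any $t>0$, a source bounded by $\chi(|x|/t)\,[\,|x|^{-2}+r^{-1}\delta(z)]$ has Green potential bounded by $C\chi(|x|/t)$.

By (\ref{small}), (\ref{dnu}) and (\ref{u}), the source in (\ref{zeq}) is bounded by two such terms. The first has $t=d$ and coefficient $Ca$, and accounts for the layer and for $\eps^2\omega^4$. The second has $t=1$ and coefficient $C_*\eps^\gamma$, and accounts for the rest. The Poisson integral is at most $C_*\eps^\gamma$. Since $ad=\eps$, we obtain
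\begin{equation}
|\zeta|\le C\min\{1,(\eps/|x|)^\gamma\}+C_*\eps^\gamma, \label{zeta}
\end{equation}
and $\zeta\to0$ at infinity. In particular $A\le C$, with a constant independent of $K$ and $L$.

\medskip
\emph{Step 5: the fixed point.} Let $\kappa$ be the value of $V$ at $r=1$, $z=0$. By (\ref{Vb}), $\kappa\ge1/4$. Define
\[
I=\int_{\mathcal B_L}A\,h_\eps(V-\kappa)\,d^3x,\qquad
I_0=\frac\pi8\int_{-1}^1\big[c_0-8(1+\beta_0)|z|\big]_+^n\,dz,\qquad
\Lambda=\frac{\beta}{\max(I,I_0)} .
\]
Map $(q,s)$ to the pair that vanishes outside $\mathcal B_L$ and is given inside by
\begin{equation}
\tilde q=\Lambda A\,h_\eps(V-\kappa),\qquad \tilde s=\Lambda A\,\eps^{-n}P\big(\eps(V-\kappa)\big). \label{map}
\end{equation}
Then $0\le\tilde s\le\tilde q$ and $\int\tilde q\le\beta_0$. By (\ref{hb}) and (\ref{Vb}),
\[
\tilde q\le C_1K^{n/3}(1+\omega)^n,
\]
with $C_1$ independent of $K$ and $L$. Since $n<3$, we can fix $K$ so that $C_1K^{n/3}\le K$. The map then sends $\mathcal C$ into itself.

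For fixed $\eps$ and $d$, the set $\mathcal C$ is convex, compact and metrizable in the weak topology of $L^2(\mathcal B_L)^2$, and its elements are uniformly bounded. Suppose $(q_j,s_j)\rightharpoonup(q,s)$. The potentials of these densities then converge in $C^1$ on compact sets. They also converge in the weighted norms at infinity, because the weighted kernels, as functions of $y\in\mathcal B_L$, form a precompact family when $|x|\ge2L$. Hence $B_j\to B$ with the weights of (\ref{B}), and (\ref{Veq}) gives $\|V_j-V\|\to0$. The integral formula for $\zeta$ gives $\zeta_j\to\zeta$ pointwise and boundedly. It follows that $\kappa_j$, $I_j$ and $\Lambda_j$ converge, and so do the images (\ref{map}), pointwise and boundedly.

The map is thus continuous, and the Schauder-Tychonoff theorem provides a fixed point.

\section{\label{s:cut}Removal of the Cutoffs}

The fixed point involves two artificial cutoffs, $L$ and $I_0$. We show that neither is active and that the field is attractive everywhere.

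\begin{lemma}\label{l:cut}
If $L$ is large enough and then $\eps_0$ is small enough, every fixed point with $\eps\le\eps_0$ satisfies
\[
\text{\rm (a)}\ I>I_0,\qquad \text{\rm (b)}\ V<\kappa\ \text{on }|x|=L/2,\qquad \text{\rm (c)}\ x\cdot\nabla V<0\ \text{for }x\ne0.
\]
\end{lemma}

\emph{Proof.} The value of $L$ is chosen in the proof of (b). It suffices to show that every sequence of fixed points with $\eps_j\to0$ has a subsequence on which (a)--(c) hold.

Since $q_j\le K(1+|x|^{-1})^n$ and $n<3$, we may assume that $q_j\rightharpoonup\bar q$ in $L^k(\mathcal B_L)$ for some $k>1$. We may also assume that $d_j\to\bar d\in[0,1]$ and $\Lambda_j\to\bar\Lambda$. The $q_j$ are uniformly bounded away from the origin, so $\G q_j\to\G\bar q$ in $C^1$ on compact sets avoiding the origin. If $\bar d>0$, this holds on all compact sets. By (\ref{V}), $V_j\to\bar V$ locally uniformly off the origin. By (\ref{B}) and (\ref{zeta}), $A_j\to1$ there. The limit satisfies
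\begin{equation}
\bar V=V_{\bar d}+\G\bar q,\qquad \bar q=\bar\Lambda\,(\bar V-\bar\kappa)_+^n\,1_{\mathcal B_L},\qquad \bar\kappa=\bar V(1,0)\ge\tfrac14 . \label{limit}
\end{equation}
By dominated convergence, $I_j\to\bar I=\int_{\mathcal B_L}(\bar V-\bar\kappa)_+^n\,d^3x$.

\medskip
\emph{Monotonicity of the limit.} We use moving planes in the integral form of Chen, Li and Ou \cite{CLO}. Fix a coordinate $x_i$ and $\tau>0$. Let $H_\tau=\{x_i>\tau\}$, let $x^\tau$ be the reflection of $x$ in $\partial H_\tau$, and put $\phi_\tau(x)=\bar V(x^\tau)-\bar V(x)$. For $x\in H_\tau$,
\begin{equation}
\phi_\tau(x)=\big[V_{\bar d}(x^\tau)-V_{\bar d}(x)\big]+\int_{H_\tau}\Big(\frac1{|x-y|}-\frac1{|x-y^\tau|}\Big)\big[\bar q(y^\tau)-\bar q(y)\big]\,d^3y. \label{planes}
\end{equation}
The first bracket is positive by Lemma \ref{l:U}, and the kernel lies between $0$ and $|x-y|^{-1}$.

On $H_\tau$ we have $|y^\tau|<|y|$, and $\bar V$ is bounded. So (\ref{limit}) gives
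\[
\bar q(y)-\bar q(y^\tau)\le C_\tau\,\phi_\tau^-(y)\,1_{\mathcal B_L}(y),
\]
where $\phi_\tau^-$ is the negative part and $C_\tau$ is bounded when $\tau$ stays away from zero. With $\mathcal O_\tau=\{y\in H_\tau\cap\mathcal B_L:\phi_\tau(y)<0\}$, it follows that
\begin{equation}
\sup_{H_\tau}\phi_\tau^-\le CC_\tau|\mathcal O_\tau|^{2/3}\sup_{H_\tau}\phi_\tau^- . \label{narrow}
\end{equation}
Thus $\phi_\tau\ge0$ for $\tau\ge L$. Let $\tau_0$ be the infimum of those $t>0$ for which $\phi_\tau\ge0$ whenever $\tau\ge t$. Suppose $\tau_0>0$. By continuity $\phi_{\tau_0}\ge0$, and then (\ref{planes}) gives $\phi_{\tau_0}>0$ in $H_{\tau_0}$. Hence $|\mathcal O_\tau|\to0$ as $\tau\uparrow\tau_0$, and (\ref{narrow}) gives $\phi_\tau\ge0$ slightly below $\tau_0$, a contradiction.

So $\tau_0=0$. This means that $\bar V$ and $\bar q$ are nonincreasing in each $|x_i|$. By the integral in (\ref{planes}), so is $\G\bar q$.

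\medskip
\emph{Proof of (a).} Monotonicity and (\ref{c0}) give $\bar V-\bar\kappa\ge c_0$ on the set $r\le1/2$, $z=0$. The absolute vertical flux of a unit point mass through a horizontal plane is $2\pi$. Hence the mean of $\bar V$ over $r\le1/2$ is a Lipschitz function of the height $z$, with constant $8(1+\beta_0)$. Jensen's inequality on each horizontal slice gives $\bar I\ge2I_0$.

\medskip
\emph{Proof of (b).} Let $|x|\ge16$, and choose $i$ with $|x_i|\ge|x|/2$. By monotonicity, the integral of $\bar q$ over the plane $y_i=t$ is at most $\beta_0/(2|t|)$. The ball of radius $|x|^{1/2}$ about $x$ therefore contains mass at most $4\beta_0|x|^{-1/2}$. In this ball $\bar q\le2^nK$, so it contributes at most $CK^{1/3}|x|^{-1/3}$ to $\G\bar q(x)$. The remaining mass contributes at most $\beta_0|x|^{-1/2}$. Hence
\[
\bar V(x)\le C_2K^{1/3}|x|^{-1/3},
\]
with $C_2$ independent of $L$ and of the sequence. Fix $L\ge32$ so that $C_2K^{1/3}(L/2)^{-1/3}<1/4$. Then (b) holds for large $j$.

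\medskip
\emph{Proof of (c) away from the center.} Write $\omega_j=(d_j+|x|)^{-1}$ and let $T\ge1$. Where $\omega_j\ge T$, (\ref{hedberg}) gives $|\nabla\G q_j|\le C_*T^{-2\gamma}\omega_j^2$. Where $\omega_j\le T$, the quantity $\omega_j^{-2}|\nabla\G(q_j-\bar q)|$ tends to zero uniformly, by the local convergence above and the remark on weighted kernels in Step 5. Moreover $x\cdot\nabla\G\bar q\le0$. Since $T$ is arbitrary,
\[
x\cdot\nabla\G q_j\le o(1)\,|x|\,\omega_j^2\qquad\text{uniformly in }x.
\]
For any fixed $\eta>0$, (\ref{radial}) and (\ref{V}) now give (c) on $|x|\ge\eta d_j$ for large $j$.

\medskip
\emph{Proof of (c) near the center.} By (D) and Schauder theory, $U$ is $C^{2,\alpha}$ near the origin on the side $z\ge0$. Also $U_z(0,0^+)=-2\pi\Sigma(0)<0$. We may therefore fix $\eta$ so small that $\Sigma$ is $C^{1,\alpha}$ for $r\le2\eta$, and that $-U_r/r$ and $-U_z$ have a positive lower bound on $\Omega=\{|X|\le\eta,\ Z\ge0\}$.

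Use the variable $X=x/d_j$ and put $\hat V_j=d_jV_j$. On bounded sets of $X$, the functions $\hat V_j$ are uniformly bounded and Lipschitz, because $\|V_j\|\le C_*$. The rescaled sources $d_j^2\eps_js_j$ and $d_j^2|\nabla\nu_j|^2$ are uniformly bounded, and so is the rescaled layer in (\ref{zeq}). Hence $B_j$ is bounded in $C^{1,\alpha}$ and $\zeta_j$ in $C^\alpha$. For $Z>0$ and on $Z=0^+$, respectively,
\[
-\nabla_X\cdot(B_j\nabla_X\hat V_j)=4\pi d_j^{3-n}\Lambda_jA_j\,h_{a_j}(\hat V_j-d_j\kappa_j),\qquad -B_j\,\partial_Z\hat V_j=2\pi\Sigma .
\]
By (\ref{hb}) the source is bounded in $C^\alpha$. The Schauder estimates for the Neumann problem then bound $\hat V_j$ in $C^{2,\alpha}(\Omega)$, so a subsequence converges in $C^2(\Omega)$.

By (\ref{V}) the limit is $U+Y$, with $Y(X)=\bar d\,\G\bar q(\bar dX)$ if $\bar d>0$. If $\bar d=0$, then $Y=0$, since $d_j\G q_j\le C_*d_j^\gamma$. In both cases $Y_r\le0$ and $Y_Z\le0$. Convergence in $C^2$ implies uniform convergence of $r^{-1}\partial_r\hat V_j$. Hence $r^{-1}\partial_r\hat V_j<0$ and $\partial_Z\hat V_j<0$ on $\Omega$ for large $j$, which completes (c). $\square$

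\medskip
\emph{Proof of Theorem 1.} Take a fixed point, and set $\lambda=\Lambda\eps^{1-n}$ and $E_0=e^{-\eps\kappa}$, so that $w=\eps(V-\kappa)$. By (b) and (c), the set $\{w>0\}$ is star-shaped and lies in $\mathcal B_{L/2}$. It meets the plane $z=0$ exactly in $r<1$. The cutoff at $L$ is thus inactive, and (\ref{E1})--(\ref{E3}), (\ref{matter}) and (\ref{junction}) hold.

By (a) and (\ref{komar}), the halo has mass $\eps\beta$. By (c), $u>0$ for $r>0$. By (\ref{u}) and Lemma \ref{l:U},
\[
u\le\frac{a_0}{2a_*}+C_*\eps^\gamma<\frac12 .
\]
This proves statements 1 and 2, once (\ref{E4}) is verified.

The sources $q$ and $s$ are now H\"older continuous, so $B\in C^{2,\alpha}$. The function $\nu$ is $C^{1,\alpha}$ on $z\ge0$ and $C^{2,\alpha}$ off the disk. The layer density in (\ref{zeq}) is H\"older continuous and vanishes at $r=0$, so its odd extension in $r$ is H\"older continuous too. Hence $\zeta$ is $C^{1,\alpha}$ on the closed quadrant $r,z\ge0$, and off the disk it is $C^{2,\alpha}$ up to the axis. Local elliptic estimates show that $\nabla\zeta$ is bounded and tends to zero as $r\to\infty$. At infinity, $\partial^2W$ and $W(\partial\nu)^2$ are $O(|x|^{-3})$.

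So $Q$ is bounded and continuous on the closed quadrant. Inside the quadrant (\ref{holo}) holds in the sense of distributions, so $Q$ is holomorphic there. Its imaginary part is
\[
\operatorname{Im}Q=-2W_{rz}+2(\zeta_rW_z+\zeta_zW_r)-4W\nu_r\nu_z .
\]
On $z=0^+$ this vanishes by (\ref{junction}). On the axis it equals $2(B\zeta_z-B_z)$, which vanishes because $\zeta=\ln B$ there. A bounded harmonic function in a quadrant with zero boundary values is zero. Therefore $Q$ is a real constant, and letting $r\to\infty$ gives $Q=0$. All the Einstein equations hold.

On the axis, $\operatorname{Re}Q=0$ gives $\zeta_r=0$. Thus $\xi=\zeta-\ln B$ satisfies $\xi=\xi_r=0$ there. In Cartesian coordinates the spatial metric is
\[
e^{-2\nu}\big[B^2(dx_1^2+dx_2^2)+e^{2\zeta}dz^2+B^2(e^{2\xi}-1)\,dr^2\big].
\]
The functions $(e^{2\xi}-1)x_ix_j/r^2$, $i,j\in\{1,2\}$, are Lipschitz, and Taylor's formula in $r$ shows that they are $C^2$ off the disk. The axis is regular.

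Finally, $Q=0$ gives $\nabla\zeta=O(|x|^{-3})$, so both $\zeta$ and $B-1$ are $O(|x|^{-2})$. Outside the matter $\Delta\nu=-\nabla\ln B\cdot\nabla\nu=O(|x|^{-5})$, and the flux of $B\nabla\nu$ is $4\pi(M_D+M_H)$. Hence
\[
\nu=-\frac{M_D+M_H}{|x|}+O(|x|^{-2}),
\]
and the gradient of the remainder is $O(|x|^{-3})$. This gives statement 3. $\square$

\section{\label{s:MM}Morgan-Morgan Disks with a Finite Halo}

The finite disks of \cite{GP} are generated from the Morgan-Morgan profiles
\[
\Sigma^{(m)}(r)=\frac{2m+1}{2\pi}(1-r^2)_+^{m-1/2},\qquad m=1,2,\dots
\]
All of them satisfy (D). For $m=1$ the potential on the disk is $\frac{3\pi}8(2-r^2)$, so (D) holds. By Lemma \ref{l:U} this potential decreases strictly on the whole plane. For $m\ge2$,
\[
(1-r^2)^{m-1/2}=\text{const}\int_r^1(b^2-r^2)^{1/2}(1-b^2)^{m-2}\,b\,db .
\]
The disk is thus a positive superposition of $m=1$ disks of radii $b\le1$. All of them attract inwards, and those with $b\ge1/2$ supply the bound $-U_r\ge cr$. For the first two models, on $0\le r\le1$,
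\[
J^{(1)}=\frac{3\pi}4r^2,\quad a_*=\frac2{3\pi};\qquad\qquad J^{(2)}=\frac{15\pi}{32}r^2(4-3r^2),\quad a_*=\frac4{5\pi}.
\]

For any profile, in units with $R=1$, the rotation curve follows from (\ref{vc}), (\ref{B}) and (\ref{V}):
\begin{equation}
\frac{v_c^2}{1+v_c^2}=aJ(r/d)-\eps r\,\partial_r\G q+O(\eps^{1+\gamma}r\omega^2).
\end{equation}
The second term is the contribution of the halo, and it can compete with the first when $d$ is comparable to $R$. If instead $a$ is fixed and $R/d\to\infty$, the disk keeps its strong field inside a halo of any chosen mass. For $m=1$ and $r\le d$ we then have
\[
v_c^2=\frac{3\pi a\,r^2}{4d^2-3\pi a\,r^2}+O(\eps^\gamma),
\]
so the speed at the rim can be as close to that of light as desired.

The central redshift $Z_c=e^{-\nu(0)}-1$ satisfies $\ln(1+Z_c)=aU(0)+O(\eps^\gamma)$. It is unbounded over our class, as it is for bare disks \cite{BLK}. To see this, take $\Sigma$ proportional to $\sum_{i=0}^N2^i\Sigma^{(1)}(2^ir)$. This profile satisfies (D), and its normalizing factor lies between $1/2$ and $1$. Since $J^{(1)}(r)\le C\min(r^2,1/r)$, the sum $\sum_iJ^{(1)}(2^ir)$ is bounded independently of $N$. Hence $a_*$ stays away from zero, while $U(0)\ge3\pi(N+1)/8$. For each $N$ and each mass ratio, Theorem 1 supplies a halo.

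\section{\label{s:end}Concluding Remarks}

The models of \cite{GP} show that a dust disk and a halo can coexist with finite mass and with all the energy conditions satisfied. Theorem 1 retains these properties and adds three more. The halo is bounded and has a vacuum exterior. It is made of a collisionless gas or a perfect fluid, with nonnegative pressure. The profile of the disk, both masses and both radii are prescribed. With a collisionless halo the whole system consists of freely falling particles. It is then a solution of the Einstein-Vlasov system, singular on the disk, that need not be close to a spherical or a Newtonian one.

The result also has limits. Unlike those of \cite{GP}, the metrics are not explicit, the dust orbits instead of being at rest, and the halo must be extended enough that $M_D/R\le\eps_0$, with $\eps_0$ not computed. Uniqueness and stability are not addressed. The disk has zero thickness, so the problem of fully three-dimensional disk-like solutions posed in \cite{AA} remains open.

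\end{document}
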